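\documentclass[11pt]{amsart}\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fractal Weyl laws for open baker's maps]{Fourier duality and fractal Weyl laws for open baker's maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
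The fractal Weyl law predicts that an open quantum baker's map of size $N$ has about $N^\delta$ eigenvalues away from zero, where $\delta$ is the dimension of a Cantor set. The upper bound is known. We prove the lower bound, with an exact count along geometric sequences of $N$, for several families of these maps. Their dimensions are dense in $(0,1)$.

When the digits of the Cantor set define a complex Hadamard matrix and satisfy a diameter bound, the outer eigenvalues equidistribute on one circle, and a gap separates them from the rest. For two digits and $N$ a power of the base, the absence of extreme cycles can replace the diameter bound. We also obtain the fractal Weyl law for every digit set in all large bases, and for asymptotically almost all digit sets of a given cardinality.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

When a chaotic system has a leak, the trajectories which never escape form a fractal. The fractal Weyl law is the conjecture that the dimension of this set governs the number of long-lived states of the quantized system. Upper bounds of this kind have been proved in many settings, see for example \cite{Sj90,GLZ04,NSZ14,AFW17}. The conjecture that they are attained is formulated in \cite{LSZ03,NZ07} and surveyed in \cite{Non11}. Lower bounds are hard because the operators are far from normal.

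A standard test case is the open quantum baker's map. It is an $N$ by $N$ matrix determined by a base $M$ and an alphabet $A$ of $q$ digits, and it is expected to have about $N^\delta$ eigenvalues outside a small disc, with $\delta=\log q/\log M$. Dyatlov and Jin \cite{DyJi17} proved the upper bound $O(N^{\delta+\epsilon})$, and Li \cite{Li22} removed the $\epsilon$. The more recent papers \cite{Coh25,JZZ26,LZ26} concern spectral gaps. A matching lower bound was found by Nonnenmacher and Zworski \cite{NZ07} for the Walsh model, where the Fourier transform is replaced by a tensor product. Weyl laws in bands are also known when the trapped set is a manifold \cite{FT15}. To our knowledge, the lower bound of order $N^\delta$ has not been proved for the baker's map itself, for any alphabet with $0<\delta<1$.

In this paper we prove such bounds, and so show that the fractal Weyl upper bound is sharp. We start from the Fourier duality of Dutkay and Jorgensen \cite{DuJo12}. There a complex Hadamard matrix links two affine systems, iteration of one gives orthogonal frequencies for the other, and the obstruction to completeness lies in certain extreme cycles (see also \cite{JP98,LW02}). For the baker's map the two systems carry position and momentum. Their duality makes the transition between them unitary. If in addition position and momentum almost commute, we show that the map has a nearly unitary part whose dimension can be counted. Extreme cycles reappear as an obstruction to this commutation.

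The paper is organized as follows. In section \ref{transfer} we reduce the problem to a transfer operator. In section \ref{hadamard} we prove that the commutator is exponentially small under a bound on the diameter of the Cantor set. Our main result is Theorem \ref{band}: for $N=KM^k$ there are then exactly $q^k$ eigenvalues exponentially close to the circle of radius $\sqrt{q/M}$, they equidistribute on it, and all the others lie in a smaller disc. For $K=1$ the Hadamard alphabets are the ``special alphabets'' of \cite{DyJi17}. As we recall it, Dyatlov and Jin observed such a band numerically, and conjectured the gap and the exact count in lectures on their work.

In section \ref{cycles} we show that for two digits and $K=1$ the extreme cycles are the only obstruction to the commutator estimate. They occur only for a sparse sequence of bases, beginning with $50$ and $288$. In section \ref{large} we drop the Hadamard condition and obtain exact counts in large bases (Theorems \ref{typical} and \ref{every}). We do not prove the conjecture for every pair $(M,A)$. Throughout we use the smoothly cut off map of \cite{DyJi17}, with $N$ in a geometric sequence.

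\section{Baker's maps and transfer operators}\label{transfer}

In this section we show that the eigenvalues of the baker's map can be counted with a transfer operator. Operators of this type appear in \cite{DDS94,AFW17}, and the use of holomorphic functions on discs of size $1/N$ is taken from \cite{GLZ04}.

\medskip
{\bf Setting.} Fix integers $M\geq4$ and $K\geq1$, and a set $A\subset\{1,\dots,M-2\}$ with $q=\#A\geq2$. Let $X\subset(0,1)$ be the attractor of the maps $\tau_a(x)=(x+a)/M$, $a\in A$. Put
$$x_0=\min X=\frac{\min A}{M-1},\qquad D=\operatorname{diam}X=\frac{\max A-\min A}{M-1}<1.$$
Fix $\chi\in C_c^\infty((0,1);[0,1])$ equal to $1$ near $X$. Let $N=KM^k$ and $N'=N/M$, with $k\to\infty$, so that $q^k=(N/K)^\delta$. We write $e(x)=e^{2\pi ix}$, $e_t(x)=e(tx)$, and
$$\Gamma_n=\Big\{\sum_{j=0}^{n-1}a_jM^j : a_j\in A\Big\}.$$
Constants never depend on $k$. A quantity is {\it tempered} if it is $O(N^C)$ for some $C$, and {\it negligible} if it is $O(N^{-C})$ for all $C$. The sign $\approx$ means that the difference is negligible. Eigenvalues are counted with algebraic multiplicity.

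\begin{definition}
Let $\cF_n=n^{-1/2}(e(-jl/n))_{0\leq j,l<n}$, let $\chi_n$ be the diagonal matrix with entries $\chi(j/n)$, and define $\Pi_a:\bc^N\to\bc^{N'}$ by $(\Pi_au)(j)=u(j+aN')$. The {\it open quantum baker's map} \cite{DyJi17} is the contraction
$$\cB=\sum_{a\in A}\cF_N^*\Pi_a^*\chi_{N'}\cF_{N'}\chi_{N'}\Pi_a .$$
We denote by $\cN(r)$ the number of its eigenvalues with $|\lambda|>r$.
\end{definition}

\begin{definition}
The {\it transfer operator} is
\begin{equation}\label{L}
(\cL f)(x)=M^{-1/2}\sum_{a\in A}e(aN'x)f(\tau_ax).
\end{equation}
Choose a level $\ell\in\{k-1,k,k+1\}$ and set $\kappa=NM^{-\ell}$. Let $\cH$ be the Hardy space of $\ell^2(\Gamma_\ell)$-valued functions on the disc $|t-x_0|<2$:
$$f(t)=\sum_{j\geq0}(t-x_0)^jf^{(j)},\qquad\|f\|^2=\sum_{j\geq0}4^j\|f^{(j)}\|^2.$$
We regard $f=(f_w)_{w\in\Gamma_\ell}$ also as a function on $X_\ell=M^{-\ell}(\Gamma_\ell+[0,1))$, with value $f_w(t)$ at $M^{-\ell}(w+t)$. Then \eqref{L} reads, for $v\in\Gamma_{\ell-1}$ and $b\in A$,
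\begin{equation}\label{Lw}
(\cL f)_{Mv+b}(t)=M^{-1/2}\sum_{a\in A}e(\kappa av)\,e(\kappa a\tau_bt)\,f_{aM^{\ell-1}+v}(\tau_bt).
\end{equation}
\end{definition}

Each $\tau_b$ maps the disc $|t-x_0|\leq3$ into $|t-x_0|\leq1$. So $\cL f$ is holomorphic and bounded by $C\|f\|$ on the first of these discs. In particular $\cL$ is compact on $\cH$, and $\|\cL\|\leq C$.

\begin{lemma}\label{factor}
For large $k$ there are operators $R:\bc^N\to\cH$ and $S:\cH\to\bc^N$ of tempered norm such that $RS\approx\cL^{2k}$, and $S\cL^jR\approx\cB^{2k+j}$ for each fixed $j\geq0$.
\end{lemma}

\begin{proof}
For a function $F$ on $[0,1)$ let $\Sigma F=(F(j/N))_{0\leq j<N}$. For $u\in\bc^N$ let $Ju$ be the combination of $e_0,\dots,e_{N-1}$ with $\Sigma Ju=u$. The definition of $\cB$ gives
\begin{equation}\label{JB}
J\cB\Sigma F=M^{-1/2}\sum_{a\in A}e_{aN'}\,\cI\big(\chi\cdot(F\circ\tau_a)\big),
\end{equation}
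where
$$(\cI G)(x)=\frac1{N'}\sum_{m,l=0}^{N'-1}\chi(m/N')\,e\big(m(x-l/N')\big)\,G(l/N').$$
For an integer $m$ with residue $m'\in[0,N')$ modulo $N'$ we have $\cI e_m=\chi(m'/N')e_{m'}$.

Choose $\eta>0$ such that $\chi$ is supported in $[\eta,1-\eta]$ and equals $1$ within distance $2\eta$ of $X$. Let $F=\phi\,e_{N\xi}$, with $\phi$ smooth and $\xi\in[0,1]$. Integration by parts bounds the $m$-th Fourier coefficient of $\chi\cdot(F\circ\tau_a)$ on $[0,1]$ by $C_p\|\phi\|_{C^p}|m-N'\xi|^{-p}$. So, up to an error $C_pN^{1-p}\|\phi\|_{C^p}$, only the terms with $|m/N'-\xi|<\eta$ matter. This has two consequences.

First, those terms with $m\notin[0,N')$ are annihilated by $\cI$. The others contribute frequencies $N\xi'$ to \eqref{JB}, where $\xi'=\tau_a(m/N')$ satisfies
$$\dist(\xi',X)\leq(\dist(\xi,X)+\eta)/M.$$
Fix $n_0$ with $M^{-n_0}+\eta/(M-1)\leq\eta$. By iteration, for $\|u\|\leq1$ the function $J\cB^{n_0}u$ is, up to a negligible error, a combination of the $e_m$ with $\dist(m/N,X)\leq\eta$.

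Second, if $\dist(\xi,X)\leq\eta$, then $\cI$ fixes all the terms that matter. Call $F=\sum_i\phi_ie_{N\xi_i}$ a {\it wave sum} if $\dist(\xi_i,X)\leq\eta$ and $\sum_i\|\phi_i\|_{C^p}\leq C_pN^C$ for all $p$, with $C$ independent of $p$. For wave sums we get $J\cB\Sigma F\approx\chi\cL F$ on $[0,1)$. The functions $(\chi\cL)^nF$ with $n\leq3k$ are again wave sums, uniformly in $n$. Indeed, each term gives rise to $q^n$ terms, and the maps $\tau_a$ move its frequency towards $X$. Its amplitude is composed with a contraction and multiplied by $n$ cutoffs, of which all but the first $n_0$ equal $1$. Since $\|\cB\|\leq1$, the errors add up, and
\begin{equation}\label{iterate}
J\cB^n\Sigma F\approx(\chi\cL)^nF\quad\mbox{on }[0,1),\qquad 1\leq n\leq3k.
\end{equation}

Put $n=2k-n_0$, which is at least $\ell$ for large $k$, and define
$$(Ru)_w(t)=(J\cB^{n_0}u)\big(M^{-\ell}(w+t)\big),\qquad Sf=\Sigma(\chi\cL)^nf .$$
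The second formula uses only the values of $f$ on $X_\ell$, where $\chi=1$. Both operators have tempered norm, and $Ru$ is tempered even on $|t-x_0|\leq3$. Applying \eqref{iterate} to the wave sum that approximates $J\cB^{n_0}u$ gives $S\cL^jR\approx\cB^{2k+j}$.

For $\|f\|\leq1$, the function $(\chi\cL)^nf$ is a wave sum: its $\xi_i$ are within $M^{-n}$ of $X$, and Cauchy's estimates bound its amplitudes. So \eqref{iterate} shows that $RSf-\cL^{2k}f$ is negligible for $t\in[0,1)$. It is holomorphic and tempered on $|t-x_0|<3$. By the two-constants theorem it is negligible on $|t-x_0|\leq2$.
\end{proof}

We will use two standard facts. The products $EE'$ and $E'E$ have the same non-zero eigenvalues, and
\begin{equation}\label{swap}
(z-EE')^{-1}=z^{-1}\big(1+E(z-E'E)^{-1}E'\big).
\end{equation}
Also, along a continuous path of compact operators whose spectra avoid a circle $|z|=r>0$, the number of eigenvalues outside the circle is constant.

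\begin{proposition}\label{compare}
Let $r=r(k)$ stay in a compact subset of $(0,\infty)$, and suppose that $\|(\lambda-\cL)^{-1}\|$ is tempered on $|\lambda|=r$. Then, for large $k$, $\cB$ has no eigenvalue on this circle, and $\cB$ and $\cL$ have the same number of eigenvalues outside it. For fixed $j\geq1$, the sums of the $j$-th powers of these eigenvalues differ by a negligible amount.
\end{proposition}

\begin{proof}
On $|z|=r^{2k}$ the resolvent
$$(z-\cL^{2k})^{-1}=\frac1{2kz}\sum_{\lambda^{2k}=z}\lambda(\lambda-\cL)^{-1}$$
is tempered. By Lemma \ref{factor} and a Neumann series, it stays tempered along the segment from $\cL^{2k}$ to $RS$. By \eqref{swap} the same holds for $SR$, and then along the segment from $SR$ to $\cB^{2k}$. This proves the first assertion.

Let $\varphi(z)=1/z$ for $|z|>r^{2k}$, and $\varphi(z)=0$ for $|z|<r^{2k}$. For the operators $T$ just considered, $\varphi(T)=-\frac1{2\pi i}\oint z^{-1}(z-T)^{-1}dz$, taken over $|z|=r^{2k}$. It has tempered norm and rank at most $N$, and it changes negligibly along each segment. Hence
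\begin{align*}
\tr\big(\cB^{2k+j}\varphi(\cB^{2k})\big)&\approx\tr\big(S\cL^jR\,\varphi(SR)\big)\\
&=\tr\big(\cL^jRS\,\varphi(RS)\big)\approx\tr\big(\cL^{2k+j}\varphi(\cL^{2k})\big).
\end{align*}
The two ends are the power sums.
\end{proof}

\begin{lemma}\label{model}
Let $T$ be compact on $\cH$. Let $E:\bc^d\to\cH$ and $E':\cH\to\bc^d$ satisfy $\|E\|\|E'\|\leq C_0$. Suppose that $\|(z-E'E)^{-1}\|\leq b$ on $|z|=r$, and that
$$\|T-EE'\|\leq\frac{r}{2(1+C_0b)}.$$
Then $\|(z-T)^{-1}\|\leq2(1+C_0b)/r$ on this circle, and $T$ and $E'E$ have the same number of eigenvalues outside it.
\end{lemma}

\begin{proof}
Use \eqref{swap}, and a Neumann series along the segment from $EE'$ to $T$.
\end{proof}

\section{Hadamard systems: position and momentum}\label{hadamard}

Here we introduce the duality, and we prove that position and momentum almost commute. The point is that the estimate holds in the operator norm. It is similar in spirit to the forgetfulness of quantum channels studied in \cite{KW05}.

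\begin{definition}
We call $(M,A,K)$ a {\it Hadamard system} if the matrix $q^{-1/2}(e(Kab/M))_{a,b\in A}$ is unitary. Up to translation of the digits, this is the condition of \cite{DuJo12} for the scale $M$ and the sets $A$ and $KA$. On $\ell^2(\Gamma_n)$ let $Q_n$ be multiplication by $w/M^n$, and put
$$F_n=q^{-n/2}\big(e(Kwv/M^n)\big)_{w,v\in\Gamma_n},\qquad P_n=F_nQ_nF_n^*,\qquad c_n=\|[Q_n,P_n]\|.$$
For an operator $Z$ on $\ell^2(\Gamma_n)$ and real $y$, set $Z(y)=e(KyQ_n)Ze(-KyQ_n)$.
\end{definition}

The spectrum of $Q_n$ lies in a subinterval of $[0,1]$ of length at most $D$. Therefore
\begin{equation}\label{easy}
\|[Q_n,Z]\|\leq\|Z\|,\qquad\|Z(y)-Z(y')\|\leq2\pi K|y-y'|\,\|[Q_n,Z]\|.
\end{equation}
We identify $\ell^2(\Gamma_{n+m})$ with $\ell^2(\Gamma_n)\otimes\ell^2(\Gamma_m)$ by writing $w=M^mw_1+w_2$. So the first factor carries the leading digits.

\begin{lemma}\label{split}
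For a Hadamard system all $F_n$ are unitary, and
\begin{align}
Q_{n+m}&=Q_n\otimes1+M^{-n}\,1\otimes Q_m,\label{Qsplit}\\
P_{n+m}&=e(KP_n\otimes Q_m)(1\otimes P_m)e(-KP_n\otimes Q_m)+M^{-m}P_n\otimes1.\label{Psplit}
\end{align}
The first term in \eqref{Psplit} is the direct sum of the $P_m(y)$ over the eigenvalues $y$ of $P_n$. In particular
\begin{equation}\label{local}
\|P_{n+m}-1\otimes P_m\|\leq2\pi Kc_m+M^{-m}.
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{Qsplit} is clear. As in the fast Fourier transform, split the column index in the opposite order: $v=v_1+M^nv_2$, with $v_1\in\Gamma_n$ and $v_2\in\Gamma_m$. Then
$$F_{n+m}(w,v)=F_n(w_1,v_1)\,e(Kv_1w_2/M^{n+m})\,F_m(w_2,v_2).$$
So $F_{n+m}=(F_n\otimes1)e(KQ_n\otimes Q_m)(1\otimes F_m)$. It is unitary by induction, and it equals $e(KP_n\otimes Q_m)(F_n\otimes F_m)$. Multiplication by $v/M^{n+m}$ is $1\otimes Q_m+M^{-m}Q_n\otimes1$, and conjugating it gives \eqref{Psplit}. Finally, \eqref{local} follows from \eqref{easy}.
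\end{proof}

The next lemma is a form of the Bernstein--Szeg\H{o} inequality.

\begin{lemma}\label{bernstein}
Suppose $\alpha:=\pi KD^2<\pi/2$. If $|y-y_0|\leq D/2$, then for every operator $Z$ on $\ell^2(\Gamma_n)$,
$$\|Z(y)-(\cos\alpha)Z(y_0)\|\leq(\sin\alpha)\|Z\|.$$
\end{lemma}

\begin{proof}
By convexity we may take $Z$ unitary. Subtracting a constant from $Q_n$, we may assume $\|Q_n\|\leq D/2$. For unit vectors $u,v$ we have $\operatorname{Re}\langle Z(y)u,v\rangle=\cos\psi(y)$, where $\psi(y)$ is the distance on the unit sphere between $Ze(-KyQ_n)u$ and $e(-KyQ_n)v$. Both points move with speed at most $\pi KD$. So $s=\psi(y)-\psi(y_0)$ satisfies $|s|\leq\alpha$, and
\[
|\cos\psi(y)-\cos\alpha\cos\psi(y_0)|\leq|e^{is}-\cos\alpha|\leq\sin\alpha.\qedhere
\]
\end{proof}

\begin{theorem}\label{commute}
For a Hadamard system with $KD^2<1/2$ there are $C$ and $\theta<1$ such that
\begin{equation}\label{decay}
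c_m\leq C\theta^m\qquad(m\geq1).
\end{equation}
\end{theorem}

\begin{proof}
We use two seminorms, in the manner of Doeblin and Fortet. Let $\epsilon=(1-\sin\alpha)/3$, and fix $n$ with $(\pi K+1)M^{-n}\leq\epsilon^2$. Let $I$ be a closed interval of length $D$, with midpoint $y_0$, which contains the spectrum of $P_n$. Put
$$\omega_m=\min_Z\max_{y\in I}\|P_m(y)-Z\|,$$
and let $Z$ attain the minimum. By Lemma \ref{split},
$$P_{n+m}=Z'+1\otimes Z,\qquad\|Z'\|\leq\omega_m+M^{-m}.$$
Since $\|[Q_m,P_m(y)]\|=c_m$, formulas \eqref{easy} and \eqref{Qsplit} give
$$\|[Q_{n+m},1\otimes Z]\|=M^{-n}\|[Q_m,Z]\|\leq M^{-n}(c_m+\omega_m).$$
Hence
$$c_{n+m}\leq\omega_m+M^{-m}+M^{-n}(c_m+\omega_m).$$
Next compare $P_{n+m}(y)$ with $(\cos\alpha)Z'(y_0)+(1\otimes Z)(y_0)$. Lemma \ref{bernstein} and \eqref{easy} yield
$$\omega_{n+m}\leq(\sin\alpha)(\omega_m+M^{-m})+\pi KM^{-n}(c_m+\omega_m).$$
So $u_m=\omega_m+\epsilon c_m$ satisfies $u_{n+m}\leq(1-\epsilon)u_m+M^{-m}$ for all $m$, and it decays exponentially.
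\end{proof}

\begin{remark}
For any Hadamard system, \eqref{decay} can be certified by a finite computation whenever it holds. The first term of \eqref{Psplit} is $\sum_j\frac{(2\pi iK)^j}{j!}P_n^j\otimes\operatorname{ad}_{Q_m}^jP_m$. Taking the commutator with \eqref{Qsplit} gives
$$c_{n+m}+M^{-n-m}\leq C_K(c_n+M^{-n})(c_m+M^{-m}),\qquad C_K=2\pi Ke^{2\pi K}.$$
Thus \eqref{decay} holds iff $c_n+M^{-n}<1/C_K$ for one value of $n$.
\end{remark}

\section{The outer band of eigenvalues}\label{outer}

After $k$ steps the transfer operator exchanges position and momentum. In this section we show that it is then close to a multiple of a unitary matrix of size $q^k$, in the sense of Lemma \ref{model}. Put $\rho=\sqrt{q/M}$.

\begin{theorem}\label{band}
Let $(M,A,K)$ be a Hadamard system with $KD^2<1/2$, or more generally one which satisfies \eqref{decay}. There is $\vartheta\in(0,1)$ such that, for $N=KM^k$ with $k$ large:
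\begin{enumerate}
\item exactly $q^k=(N/K)^\delta$ eigenvalues of $\cB$ satisfy $\big||\lambda|-\rho\big|<\rho\vartheta^k$;
\item all the other eigenvalues satisfy $|\lambda|<\vartheta\rho$.
\end{enumerate}
Moreover, the arguments of the eigenvalues in \textup{(1)} become equidistributed as $k\to\infty$.
\end{theorem}

\begin{proof}
Take $\ell=k$, drop the index $k$ from $F,Q,P$, and assume $\theta\geq1/M$ in \eqref{decay}. For $v=\sum a_jM^j\in\Gamma_k$ let $\tilde v=\sum a_jM^{k-1-j}$. Let $V$ be the permutation matrix of $v\mapsto\tilde v$, and put $W=FV$.

Iterate \eqref{L} $k$ times, with digits $a_0,\dots,a_{k-1}$. The phase acquired at step $j$ is
$$e\big(a_jKM^{k-1-j}(x+a_0+\dots+a_{j-1}M^{j-1})\big)=e(Ka_jM^{k-1-j}x).$$
Therefore $T:=\rho^{-k}\cL^k$ is given by
$$(Tf)_w(t)=q^{-k/2}\sum_{v\in\Gamma_k}e\Big(K\tilde v\,\frac{w+t}{M^k}\Big)f_v\Big(\frac{w+t}{M^k}\Big).$$
Since $Fe(KtQ)V=e(KtP)W$, this says
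$$(Tf)(t)=\sum_{j\geq0}(Q-x_0+tM^{-k})^je(KtP)Wf^{(j)}.$$
For $|t-x_0|\leq2$ and $k\geq2$ we have
$$\big\|(Q-x_0+tM^{-k})^je(KtP)-e(KtP)(Q-x_0)^j\big\|\leq Cj(3/2)^j(c_k+M^{-k}),$$
while $\|f^{(j)}\|\leq2^{-j}\|f\|$. So, with $Y=W^*QW$,
\begin{equation}\label{Tapprox}
(Tf)(t)=e(KtP)W\sum_{j\geq0}(Y-x_0)^jf^{(j)}+O(\theta^k\|f\|).
\end{equation}
The matrix $F$ is symmetric, so $F^*QF$ is the entrywise conjugate $\overline P$. Thus $Y=V\overline PV$.

For $1\leq m\leq k/2$ put $P'=1\otimes P_m$ and $Y'=V\overline{P'}V$. By \eqref{local} these differ from $P$ and $Y$ by $O(\theta^m)$. Now $P'$ acts only on the last $m$ digits, and $Y'$ only on the leading $m$ digits. So they are commuting self-adjoint contractions. Define
$$(E_mu)(t)=e(KtP')u,\qquad E_m'f=W\sum_{j\geq0}(Y'-x_0)^jf^{(j)}.$$
Their norms are bounded independently of $m$ and $k$. By \eqref{Tapprox},
\begin{equation}\label{TEE}
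\|T-E_mE_m'\|\leq C\theta^m,
\end{equation}
and the operator
$$E_m'E_m=W\sum_{j\geq0}\frac{(2\pi iK)^j}{j!}(Y'-x_0)^j(P')^je(Kx_0P')=We(KY'P')$$
is unitary on $\ell^2(\Gamma_k)$.

Take $m=\lfloor k/2\rfloor$ and fix $\vartheta\in(\theta^{1/2},1)$, so that the error in \eqref{TEE} is $o(\vartheta^k)$. Lemma \ref{model} applies on $|z|=\vartheta^k$ with $b=2$, and on $|z|=(1\pm\vartheta^k)^k$ with $b=\vartheta^{-k}$. Hence $\cL$ has $q^k$, $q^k$ and $0$ eigenvalues outside the circles of radii $\vartheta\rho$, $(1-\vartheta^k)\rho$ and $(1+\vartheta^k)\rho$ respectively. On these circles
$$(\lambda-\cL)^{-1}=(\lambda^k-\cL^k)^{-1}\sum_{j<k}\lambda^{k-1-j}\cL^j$$
is tempered. Proposition \ref{compare} gives (1) and (2).

It remains to treat the arguments. Let $\Theta$ be the Riesz projection of $T$ for $|z|>1/2$, which is also that of $\cL$ for the outer band. By Proposition \ref{compare} and Weyl's criterion, it suffices to show that $\tr(\cL^j\Theta)=o(q^k)$ for each $j\geq1$.

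Fix a large $m\geq j$. The corresponding projection of $E_mE_m'$ is $\Theta_m=E_m(E_m'E_m)^{-1}E_m'$. Comparing resolvents on $|z|=1/2$ by means of \eqref{TEE}, we get $\|\Theta-\Theta_m\|\leq C\theta^m$. Both projections have rank $q^k$, so
$$|\tr(\cL^j\Theta)-\tr(\cL^j\Theta_m)|\leq C_j\theta^mq^k.$$
The factor $W$ cancels in $\Theta_m$. So $\Theta_m$ is the tensor product of an operator of rank $q^{2m}$ with the identity on the $k-2m$ middle digits. By \eqref{Lw}, $\cL^j$ moves digits up by $j$ places. Hence the diagonal block of $\cL^j\Theta_m$ at $w=\sum w_iM^i$ vanishes unless $w_{i+j}=w_i$ for $m\leq i<k-m$. There are $q^{2m}$ such $w$, and each block has bounded norm and rank at most $q^{2m}$. Thus $\tr(\cL^j\Theta_m)$ is bounded in $k$. Let $k\to\infty$, and then $m\to\infty$.
\end{proof}

\begin{corollary}\label{weyl}
Under the assumptions of Theorem \ref{band}, the spectral radius of $\cB$ tends to $\rho=M^{-(1-\delta)/2}$, and $\cN(r)\asymp N^\delta$ for every fixed $r\in(0,\rho)$. If $\vartheta\rho\leq r<\rho$, then $\cN(r)=(N/K)^\delta$ for all large $k$.
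\end{corollary}

\begin{proof}
Everything follows from Theorem \ref{band}, except the upper bound for $r<\vartheta\rho$. That is the theorem of \cite{Li22}: $\cN(r)=O(N^\delta)$ for each fixed $r>0$.
\end{proof}

\begin{example}
The theorem applies to $M=6$, $A=\{1,4\}$, $N=6^k$, where $D=3/5$. It also applies, with $K=1$, to
$$M=g^2q,\qquad A=1+g\{0,\dots,q-1\},\qquad g,q\geq2.$$
Here the Hadamard matrix is equivalent to the Fourier matrix of order $q$, and $D<1/g$. The dimensions $\log q/\log(g^2q)$ are dense in $(0,1)$.
\end{example}

\begin{example}
Let $A$ consist of $q$ consecutive digits, and let $M=Kq$ with $K\geq2$. These are the dual pairs attached to cyclic groups in \cite{DuJo12}. We have $KD^2<1/K$, so the theorem applies. For $M=4$, $A=\{1,2\}$ and $N=2\cdot4^k$, the set $X$ is an affine copy of the Cantor set of \cite{JP98}, and exactly $2^k$ eigenvalues approach the circle of radius $1/\sqrt2$.
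\end{example}

\section{Extreme cycles}\label{cycles}

The Hadamard condition alone does not imply \eqref{decay}. In this section we identify an obstruction, and we prove that for two digits and $K=1$ there is no other. The cycles are those of \cite{DuJo12}, but for the digit set $A-A$.

\begin{definition}
Let $m_A(t)=q^{-1}\sum_{a\in A}e(Kat)$. An {\it extreme cycle} is a periodic real sequence $(t_j)$ such that, for all $j$,
$$t_{j+1}=(t_j+a_j-b_j)/M\ \mbox{ with }a_j,b_j\in A,\qquad|m_A(t_j)|=1.$$
It is {\it non-trivial} if some $t_j\neq0$.
\end{definition}

\begin{proposition}\label{obstruct}
If a Hadamard system has a non-trivial extreme cycle, then $\limsup c_n\geq1/(2\pi K)$.
\end{proposition}

\begin{proof}
Assume $t_0\neq0$, and let $n$ be a multiple of the period. Put $w=\sum_{j<n}a_jM^j$ and $w'=\sum_{j<n}b_jM^j$. Since $m_A$ has period $1$, the $(w,w')$ entry of $e(Kt_0P_n)$ is
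$$\prod_{j=1}^nm_A\big(M^{-j}(t_0+w-w')\big)=\prod_{j=1}^nm_A(t_j),$$
which has modulus $1$. Also $(w-w')/M^n=t_0(1-M^{-n})$. Therefore
\[
|t_0|(1-M^{-n})\leq\|[Q_n,e(Kt_0P_n)]\|\leq2\pi K|t_0|c_n.\qedhere
\]
\end{proof}

\begin{theorem}\label{two}
For a Hadamard system with $K=1$ and $A=\{a_0,a_0+g\}$, $g>0$, the following are equivalent:
\begin{enumerate}
\item the estimate \eqref{decay} holds;
\item there is no non-trivial extreme cycle;
\item $2g^2\neq M(M-1)$ and $2g^2\neq M(M+1)$.
\end{enumerate}
When they hold, so do the conclusions of Theorem \ref{band}.
\end{theorem}

\begin{proof}
Here $|m_A(t)|=|\cos\pi gt|$. The Hadamard condition says that $2g^2=pM$ with $p$ odd, so $M$ is even.

Proposition \ref{obstruct} shows that (1) implies (2). If $p=M-1$, then $t=g/(M-1)$ is a cycle of length one. If $p=M+1$, then $t=g/(M+1)$ and $-t$ form a cycle. In both cases $gt=M/2$ is an integer, so the cycle is extreme. Thus (2) implies (3).

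Assume (3). If $p\leq M-3$, then $D^2=pM/(2(M-1)^2)<1/2$, and Theorem \ref{commute} applies. So let $p\geq M+3$. Since $g\leq M-3$, this forces $M\geq14$.

Let $H_a$ be the projection onto the column $a$ of $F_1$. By Lemma \ref{split},
$$P_{1+m}(t)-P_{1+m}=\sum_{a,b\in A}H_a(t)H_b\otimes\Big[P_m\Big(\frac{a+t}M\Big)-P_m\Big(\frac bM\Big)\Big]+O(M^{-m}|t|),$$
and $\|H_a(t)H_b\|=|m_A((t+a-b)/M)|$. Write $\Delta_m(\phi)=\|P_m(t)-P_m\|$ with $\phi=\pi gt/M$; this is an even function. Put $\phi_0=\pi p/(2M)$. The norm of a block matrix is at most that of the matrix of norms, so
\begin{equation}\label{recursion}
\Delta_{m+1}\leq\cT\Delta_m+CM^{-m}|\phi|,
\end{equation}
where
$$(\cT\psi)(\phi)=\left\|\begin{pmatrix}|\sin\phi|\,\psi(\phi_0+\phi/M)&|\cos\phi|\,\psi(\phi/M)\\|\cos\phi|\,\psi(\phi/M)&|\sin\phi|\,\psi(\phi_0-\phi/M)\end{pmatrix}\right\|.$$
Let $h=\phi_0/(M-1)$, $I_0=(0,h]$ and $I_1=[\phi_0-h,\phi_0+h]$. Then $I_1\subset(\pi/2,\pi)$. The map $\cT$ acts on positive functions on $I_0\cup I_1$, and it is monotone and homogeneous. It is enough to find $\psi\asymp\phi$ there with $\sup(\cT\psi/\psi)<1$. For then \eqref{recursion} gives $\Delta_m\leq C\theta^m\psi$ with some $\theta<1$, and \eqref{decay} follows on dividing by $\phi$ and letting $\phi\to0$.

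We take $\psi=\beta\phi$ on $I_0$, with $\beta>M/(M-1)$, and $\psi\leq1$ on $I_1$. On $I_0$ this gives $\cT\psi/\psi\leq1/M+1/\beta<1$. On $I_1$ write $\phi=\pi/2+s$.

If $p\geq M+5$, take $\psi=1$ on $I_1$. There
$$s\geq\frac{\pi(2M-5)}{M(M-1)}>\frac\pi{M-3},\qquad\mbox{so}\qquad\frac\phi{M-1}<\frac s2<\tan\frac s2.$$
For $\beta$ close to $M/(M-1)$ we get $\cT\psi<\cos s+\sin s\tan(s/2)=1$ on the compact set $I_1$.

If $p=M+3$, then $M(M+3)/2$ is a square, which excludes $M=14,\dots,22$. So $M\geq24$. Take $\beta=1.05$ and $\epsilon=\pi/(2M)$. Then $h\leq1.18\epsilon$, and $s=x\epsilon$ with $1.82\leq x\leq4.18$. Put $\psi=1$ for $x<4$, and $\psi=1-4\epsilon^2$ for $x\geq4$. For $\phi\in I_1$ the point $\phi_0+\phi/M$ lies in the second range. Also $0.96\leq\cos s\leq1-0.49s^2$. Hence
\begin{align*}
\cT\psi&\leq(1-2\epsilon^2)\cos s+\sqrt{(\beta hs)^2+4\epsilon^4}\\
&\leq1-\epsilon^2\big(0.49x^2+1.92-\sqrt{1.54x^2+4}\,\big).
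\end{align*}
The last bracket increases for $x\geq1.82$. It exceeds $0.5$ at $x=1.82$, and $4.4$ at $x=4$. So again $\sup(\cT\psi/\psi)<1$.
\end{proof}

\begin{remark}
The exceptions come from square triangular numbers; the first are $(M,g)=(50,35)$ and $(288,204)$. Every solution of $x^2-2y^2=-1$ with $x,y>1$ gives one, namely $M=2y^2$, $g=xy$. For these, $D^2=M/(2(M-1))\to1/2$. So the constant $1/2$ in Theorem \ref{commute} cannot be increased. We do not claim that the band structure itself fails for these alphabets.
\end{remark}

\section{Alphabets in a large base}\label{large}

When $M$ is large, one step of the transfer operator already separates the scales. To count eigenvalues we then need only that the matrix which pairs position with momentum be invertible. By the upper bound of \cite{Li22}, each theorem below gives $\cN(r)\asymp N^\delta$ for all sufficiently small fixed $r>0$.

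\begin{theorem}\label{typical}
Fix $q\geq2$ and $K$. For a proportion of the $q$-element alphabets $A\subset\{1,\dots,M-2\}$ which tends to $1$ as $M\to\infty$, we have
$$\cN(M^{-3/4})=q^{k+1}=q\,(N/K)^\delta\quad\mbox{for all large }k.$$
\end{theorem}

\begin{proof}
Take $\ell=k+1$, so $\kappa=K/M$. Let $E$ embed $\ell^2(\Gamma_\ell)$ in $\cH$ as the constant functions, and let $E'f=M^{1/2}(\cL f)(0)$. In \eqref{Lw} we have $\tau_bt=b/M+O(1/M)$ and $\kappa a\leq K$. So
$$\|E\|\|E'\|\leq C,\qquad\|M^{1/2}\cL-EE'\|\leq C/M,$$
with $C$ depending only on $q$ and $K$. Up to unitary factors, $E'E$ is a direct sum of copies of $\Omega=(e(Kab/M^2))_{a,b\in A}$. Suppose that the least singular value of $\Omega$ is at least $2M^{-1/4}$. For large $M$, Lemma \ref{model} then applies with $r=M^{-1/4}$ and $b=M^{1/4}$, and Proposition \ref{compare} gives the count.

That singular value is at least $q^{1-q}|\det\Omega|$. The function $\det(e(Ky_iy_j))$ of $(y_1,\dots,y_q)$ is analytic. It is not identically zero, since at $y_i=i\epsilon$ with small $\epsilon>0$ it is a non-zero Vandermonde determinant. So its zeros in $[0,1]^q$ form a compact null set. The points $(a_1,\dots,a_q)/M$ with distinct digits equidistribute in the cube. Hence the supposition holds for a proportion of alphabets tending to $1$.
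\end{proof}

For a fixed alphabet and growing $M$ the matrix $\Omega$ degenerates. We replace it by a confluent version.

\begin{lemma}\label{confluent}
Let $A'$ be a set of $q$ integers, and let $p_a$, $a\in A'$, be polynomials of degree less than $q$. Suppose that for each $b\in A'$ the function $\sum_ae(Kas)p_a(b+s)$ vanishes to order $q$ at $s=0$. Then all $p_a$ are zero.
\end{lemma}

\begin{proof}
With $\zeta=2\pi iK$, the conditions are
$$\sum_{a\in A'}\big((a+\zeta^{-1}\partial)^jp_a\big)(b)=0\qquad(b\in A',\ 0\leq j<q).$$
The determinant of this square system is a polynomial in $\zeta^{-1}$ with integer coefficients. Its constant term is the determinant of the system $\sum_aa^jp_a(b)=0$. That system forces all $p_a(b)=0$, by Vandermonde, and hence all $p_a=0$. So the polynomial is non-zero. Since $\pi$ is transcendental, it does not vanish at $\zeta^{-1}$.
\end{proof}

\begin{theorem}\label{every}
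For all $K$ and $d$ there is $M_0$ with the following property. If $M\geq M_0$, then for every alphabet with $\max A-\min A\leq d$ we have
$$\cN(M^{-q})=q^k=(N/K)^\delta\quad\mbox{for all large }k.$$
\end{theorem}

\begin{proof}
Take $\ell=k-1$, so $\kappa=KM$. Write $s=t-x_0$ and $a'=a-\min A$, so that $a+x_0=a'+Mx_0$. The substitution $f_w(t)=e(\kappa x_0s)g_w(s)$ is a similarity with bounds independent of $k$. It turns $M^{1/2}\cL$ into the operator whose component $Mv+b$ is
$$e(\kappa x_0b')\sum_{a\in A}e(\kappa x_0a)\,e(Ka's)\,g_{aM^{\ell-1}+v}\Big(\frac{b'+s}M\Big).$$
Put $c=d+2$. This operator is $G\Lambda$, where $(\Lambda g)(s)=g(cs/M)$, and $G$ is given by the same formula with $(b'+s)/c$ in place of $(b'+s)/M$.

Split $\cH=\cH_0\oplus\cH_1$ orthogonally, where $\cH_0$ consists of the polynomials of degree less than $q$. Then $\dim\cH_0=q\cdot q^{\ell}=q^k$. Write $G=(G_{ij})$ and $\Lambda=\Lambda_0\oplus\Lambda_1$. Up to unitary factors, $G$ is a direct sum of copies of one operator, which depends only on $K$, $c$ and $A-\min A$. By Lemma \ref{confluent}, $G_{00}$ is invertible. There are finitely many sets $A-\min A$, so $\|G\|$ and $\|G_{00}^{-1}\|$ are bounded in terms of $K$ and $d$.

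On $|z|=M^{1/2-q}$ we have $\|z\Lambda_0^{-1}\|\leq M^{-1/2}$ and $\|z^{-1}\Lambda_1\|\leq c^qM^{-1/2}$. Therefore
$$(z-G\Lambda)\begin{pmatrix}\Lambda_0^{-1}&0\\0&z^{-1}\end{pmatrix}=\begin{pmatrix}-G_{00}&0\\-G_{10}&1\end{pmatrix}+O(M^{-1/2}).$$
For $M\geq M_0(K,d)$ this shows that $z-G\Lambda$ has an inverse which is bounded independently of $k$. The same holds when $G_{01}$, $G_{10}$ and $G_{11}$ are multiplied by a parameter in $[0,1]$. So $G\Lambda$ has as many eigenvalues outside the circle as $G_{00}\Lambda_0$. This number is $q^k$, because $\|z(G_{00}\Lambda_0)^{-1}\|<1$. Now apply Proposition \ref{compare} with $r=M^{-q}$.
\end{proof}

{\bf Question.} For Hadamard systems with more than two digits, does the absence of non-trivial extreme cycles imply \eqref{decay}?

\end{document}
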